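# Linearly Convergent Frank-Wolfe on Every Compact Convex Set: A Dimension-Free Smoothed Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear rates for Frank-Wolfe methods either use the structure of the domain, as for polytopes and spectrahedra, or pay for its dimension. We show that both can be avoided when the objective contains noise. Let $K$ be any compact convex set, with Gaussian width $w$. Let the objective be any $L$-smooth convex function plus a Gaussian linear term of scale $\sigma$. We give a Frank-Wolfe method with backtracking that reaches accuracy $\varepsilon$ after an expected
$$O\big((1+Lw/\sigma)\log(1/\varepsilon)\big)$$
gradient and linear minimization calls. The bound needs no strong convexity, strict complementarity or pyramidal width, and the dimension does not appear in it. The method uses none of $L,w,\sigma$ and accepts approximate linear subproblems. The factor $Lw/\sigma$ is optimal up to logarithms among methods that combine oracle answers. We also show that the linear rates of Away-steps and Pairwise Frank-Wolfe with approximate subproblems do not extend to the trace norm ball, even with noise.

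## 1 Introduction

Frank-Wolfe (FW) methods solve
$$\min_{x\in K} f(x),\qquad K=\operatorname{conv}(\mathcal A),\tag{OPT}$$
where $f$ is smooth and convex and $\mathcal A\subset\mathbb R^d$ is a compact set of *atoms*. They access $K$ only through a linear minimization oracle (LMO).

Away-steps and Pairwise FW converge linearly for strongly convex objectives on polytopes (Lacoste-Julien and Jaggi, 2015). Pedregosa et al. (2020) proposed versions, AdaAFW and AdaPFW, that use backtracking and approximate subproblems. They closed by asking what happens with infinitely many atoms, for example on the trace norm ball.

The existing theory has two limits. The rate depends on the pyramidal width, which is zero for curved sets and can be exponentially small for polytopes. It also requires strong convexity or an error bound. Both limits come from degenerate instances, so it is natural to ask whether they survive a perturbation of the data, as in the smoothed analysis of Spielman and Teng (2004).

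Our **main contribution** is to show that they do not. We perturb only the objective:
$$f_c(x)=f(x)+\langle c,x\rangle,\qquad c\sim\mathcal N(0,\sigma^2I).$$
In least squares, this is exactly the effect of Gaussian noise in the observations. We design a method that gains a digit of accuracy every $O(1+Lw/\sigma)$ iterations on average, for every $K$ and every $f$ (Theorem 2). For almost every $c$ it converges linearly, at a speed set by the statistical degrees of freedom of the solution (Theorem 3).

The method is described in §2. Rates and lower bounds are stated in §3, and examples follow in §4. These are oracle complexity results. The work between two oracle calls can be made polynomial, but it is much larger than in classical FW.

### 1.1 Related work

| Method | Domain | Assumption | Calls per digit depend on |
|---|---|---|---|
| AdaAFW, AdaPFW | polytope | strong convexity | condition number, pyramidal width |
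| Garber (2026) | spectrahedron | quadratic growth, solutions of equal rank | rank and spectrum of the solutions |
| Cutting planes | any | none | dimension |
| *This work* | any | Gaussian linear term | $1+Lw/\sigma$ |

*Table 1: Linear rates with a linear minimization oracle.*

Beyond polytopes, linear rates are known for specific domains. Garber (2025, 2026) treats the spectrahedron with specialized pairwise steps. Flinth et al. (2019) and Bredies et al. (2021) treat fully corrective methods under nondegeneracy conditions. Cutting-plane methods handle any domain, at a cost polynomial in $d$ (Lee et al., 2018; see also the recent preprint arXiv:2612.41315).

Earlier smoothed analyses of FW mostly perturb the atoms. Rademacher and Shu (2020) show that the usual condition measures can remain exponentially small. Harks and Prochno (2026) bound the constant in a sublinear rate. Rector-Brooks et al. (2018) perturb the objective and obtain sublinear rates on strongly convex sets. Vijaykumar (2022) shows that dimension-free linear rates for FW can fail even on random polytopes. We know of no earlier dimension-free linear rate for general domains.

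Several of our ingredients are borrowed. The step is a softened form of the norm-corrective step of Locatello et al. (2017). Querying at a mean comes from the center of gravity method (see Bertsimas and Vempala, 2004). Cooling a Gibbs measure comes from simulated annealing (Kalai and Vempala, 2006). Our complexity measure is a localized Gaussian width in the spirit of Chatterjee (2014). Lemma 2 is a known type of coupling (see Khudiakova et al., 2024).

**Notation.** Norms are Euclidean, $\zeta$ is a standard Gaussian vector, and $w=\mathbb E\max_{x\in K}\langle\zeta,x\rangle$. We assume that $K$ is not a point, so $w>0$. The objective is convex and its gradient is $L$-Lipschitz on $K$. We write $x^\star$ for a minimizer and $h(x)=f(x)-f(x^\star)$. The letter $C$ denotes absolute constants.

## 2 Methods

The method keeps an iterate $x$, a finite set of atoms $S$, a Lipschitz estimate $M$ and a *temperature* $T$. It uses the quadratic model
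$$Q(v;x)=f(x)+\langle\nabla f(x),v-x\rangle+\tfrac M2\|v-x\|^2 .$$
As in Pedregosa et al. (2020), the oracle has a quality $\delta\in(0,1]$. The call $\mathrm{LMO}(u,z)$ returns any $s\in\mathcal A$ with
$$\langle u,s-z\rangle\ge\delta\max_{v\in K}\langle u,v-z\rangle.\tag{1}$$

### 2.1 Update direction

For $b>0$ and $y\in\mathbb R^d$, define a function $V$, a probability measure $\mu$ and a free energy $\Lambda_S$ by
$$V(\xi)=b\max_{s\in S}\langle s,\xi\rangle,\qquad \mu(d\xi)\propto e^{-V(\xi)-\frac12\|\xi-y\|^2}d\xi,\qquad \Lambda_S(y)=-\log\mathbb E\,e^{-V(y+\zeta)}.$$
The *tempered projection* weights each atom by its probability of being the maximizer:
$$\Pi_S(y)=\sum_{s\in S}\mu\big(\{\xi:b\langle s,\xi\rangle=V(\xi)\}\big)\,s.$$
If $P$ is the Euclidean projection onto $\operatorname{conv}S$, the mode of $\mu$ is $y-bP(y/b)$. Its mean is $y-b\Pi_S(y)$. So $\Pi_S$ is the projection with the mode replaced by the mean.

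We apply $\Pi_S$ to a gradient step and obtain a point $z$. We then call the oracle on a positive multiple of $-\nabla Q(z;x)$.

### 2.2 Backtracking

Two tests control the parameters. A sufficient decrease test raises $M$. A progress test lowers $T$ when neither the gradient step nor the new atom has achieved much.

**Algorithm 1 (Tempered FW).** *Input:* $x_0\in\mathcal A$ and $L_{-1}>0$.

Set $x=x_0$, $S=\{x_0\}$ and $M=L_{-1}$. Set $T=T_0=\langle\nabla f(x_0),x_0-s\rangle$, where $s=\mathrm{LMO}(-\nabla f(x_0),x_0)$. If $T_0=0$, return $x_0$. Otherwise repeat:

1. Set $b=\sqrt{M/T}$ and $y=b\,(x-\nabla f(x)/M)$.
2. Set $z=\Pi_S(y)$, $u=y-bz$ and $s=\mathrm{LMO}(u,z)$.
3. Set $p=\Lambda_{S\cup\{s\}}(y)-\Lambda_S(y)+\frac{b^2}2\|z-x\|^2$.
4. Set $x^+=\Pi_{S\cup\{s\}}(y)$ if $p\ge\frac1{10}$, and $x^+=z$ otherwise.
5. Take the first case that applies.
   - *Backtracking step.* If $f(x^+)>Q(x^+;x)$, set $M\leftarrow2M$.
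   - *Good step.* If $p\ge\frac1{10}$, set $x\leftarrow x^+$ and $S\leftarrow S\cup\{s\}$.
   - *Cooling step.* Set $x\leftarrow x^+$ and $T\leftarrow T/2$.

Each iteration uses one gradient, one function value and one LMO call. Every iterate is a convex combination of $x_0$ and oracle answers.

**Implementation details.** Computing $\Pi_S$ and $\Lambda_S$ requires no access to $f$ or $K$. The measure $\mu$ is a known Gaussian in the directions orthogonal to $S-x_0$, so the integrals have dimension less than $|S|$. Section 3.3 shows that rough estimates are enough.

## 3 Analysis

**Notation.** Let $\bar L=\max\{2L,L_{-1}\}$. The estimate $M$ doubles only when $M<L$. Hence $M\le\bar L$, and there are at most
$$n_{\rm bt}=\log_2(\bar L/L_{-1})$$
backtracking steps. Let $N(\varepsilon)$ be the number of iterations until some iterate has $h\le\varepsilon$. Define the *local width* and its integral by
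$$\omega(r)=\mathbb E\max_{x\in K}\big\{r\langle\zeta,x\rangle-h(x)\big\},\qquad \mathcal I(T)=\bar L\int_{\sqrt{\bar LT}}^\infty\frac{\omega(r)}{r^3}\,dr.$$
The function $\omega$ is convex, and $0\le\omega(r)\le rw$. It is therefore nondecreasing.

### 3.1 Convex objectives

The first result is deterministic and holds for every instance.

**Theorem 1.** *Let $J\ge1$ and $T_J=2^{1-J}T_0$. The $J$-th cooling step of Algorithm 1 occurs within*
$$C\big(\delta^{-2}\,\mathcal I(T_J)+\delta^{-1}J\big)+n_{\rm bt}$$
*iterations. The iterate it produces satisfies*
$$h(x)\le\delta^{-1}\Big(28\,w\sqrt{\bar LT_J}+4T_J\Big).$$

The convergence is linear whenever $\omega(r)=O(r^2)$. The next two theorems show that this is the typical behavior.

### 3.2 Perturbed objectives

Now run Algorithm 1 on $f_c$, with $x_0$ and $L_{-1}$ fixed in advance. The quantities $h$, $\omega$ and $N$ refer to $f_c$. Let $g_0=\max_{s\in K}\langle\nabla f(x_0),x_0-s\rangle$ and $B=g_0+\sigma w+\bar Lw^2$.

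**Theorem 2 (Smoothed linear convergence).** *Let $K$ be any compact convex set, $f$ any $L$-smooth convex function, and $c\sim\mathcal N(0,\sigma^2I)$. For any measurable choice of answers satisfying (1), and any $0<\varepsilon\le B$,*
$$\mathbb E\,N(\varepsilon)\le\frac C{\delta^2}\Big(1+\frac{\bar Lw}\sigma\Big)\log\frac{2B}{\delta\varepsilon}+n_{\rm bt}.$$

Let $G(c)=-\min_Kf_c$. This function is convex, so it has a Hessian almost everywhere.

**Theorem 3 (Almost every objective).** *For Lebesgue-almost every $c$,*
$$\limsup_{\varepsilon\to0}\frac{N(\varepsilon)}{\log(1/\varepsilon)}\le\frac C{\delta^2}\Big(1+\bar L\operatorname{tr}\nabla^2G(c)\Big)<\infty .$$

The minimizer of $f_c$ is $-\nabla G(c)$. For a projection problem, $\operatorname{tr}\nabla^2G$ is therefore the divergence of the solution with respect to the data. This is the number of degrees of freedom in the sense of Stein (1981).

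### 3.3 Inexact integration

**Proposition 4.** *Let $L_{-1}=L$, $\delta=1$ and $\eta=1/100$. Omit the sufficient decrease test, and in each iteration replace*

- *$u$ by any $\hat u$ with $|\langle a,\hat u-u\rangle|\le\eta\sqrt{\operatorname{Var}_\mu\langle a,\xi\rangle}$ for all $a$,*
- *$p$ by any number within $\eta$ of $\min\{p,1\}$, and*
- *$x^+$ by any point of $K$ within distance $\eta/b$ of it.*

*After each cooling step, report the minimizer of $Q(\cdot\,;x)$ over $\operatorname{conv}S$. Then Theorems 1–3 hold for the reported points, with other absolute constants.*

These tolerances are met with high probability by averaging polynomially many samples, in $|S|$, from the tempered measures. For $p$, use identity (5) below. For $x^+$, estimate the corresponding mean $u^+$ and project $(y-u^+)/b$ onto the hull of the atoms. After an orthogonalization, log-concave samplers (Lovász and Vempala, 2006) produce each sample in time polynomial in $|S|$ and $\log(2+b\operatorname{diam}K)$.

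### 3.4 Lower bounds

The classical sparsity bound (Jaggi, 2013) survives the perturbation.

**Proposition 5.** *Let $K$ be the probability simplex in $\mathbb R^d$, $d\ge2$, with its vertices as atoms. Let $f=\frac12\|x\|^2$ and $\sigma=\varepsilon=1/(8d)$. With probability at least $3/4$, every $\varepsilon$-solution of the perturbed problem uses more than $d/2$ atoms.*

Here $k=Lw/\sigma\le8d\sqrt{2\log d}$. So any method that combines oracle answers needs $\Omega(k/\sqrt{\log k})$ calls, while Theorem 2 gives $O(k\log k)$.

Away steps cannot replace the tempered projection. Write $h_t$ for the suboptimality at iteration $t$.

**Theorem 6.** *Let $K$ be the unit trace norm ball in $\mathbb R^{m\times n}$, $m,n\ge2$, whose atoms are the rank-one matrices of unit norm. Let $f$ be smooth and strongly convex, with $\operatorname{rank}x^\star\ge2$ and $\nabla f(x^\star)\ne0$. Let $F$ be the face of $K$ that minimizes $\langle\nabla f(x^\star),\cdot\rangle$.*

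1. *Every run of AdaAFW in which no oracle answer lies in $F$ satisfies $\sum_t\sqrt{h_t/t}=\infty$.*
2. *For every $\delta<1$, both AdaAFW and AdaPFW have runs with answers of quality $\delta$ for which $\sum_t\sqrt{h_t/t}=\infty$.*

In these runs $h_t$ is not $O(t^{-a})$ for any $a>1$. The hypotheses on $f$ persist under small linear perturbations, so noise does not help. Garber (2026) gave a related example in which a single FW or away step fails to contract the error.

### 3.5 Discussion

*Size of the perturbation.* Theorem 2 concerns the perturbed problem. Its minimizer $x_c$ satisfies $\mathbb E[f(x_c)-\min_Kf]\le\sigma w$. So the perturbation moves objective values by about $\sigma w$, and it should be read as noise in the data. Adding noise on purpose does not speed up a fixed degenerate problem.

*Where the dimension goes.* The center of gravity method measures progress by Lebesgue volume, which costs a factor $d$ per digit. We measure it by a Gaussian integral. Lemma 4 charges the change of this integral across scales to $\omega$, and averaging over $c$ gives $\mathbb E\,\omega(r)\le wr^2/(2\sigma)$. The same lemma controls the distance to the solution, which is why strong convexity is not needed.

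## 4 Examples

We take $\delta=1$ and $L_{-1}\le L$, and omit $n_{\rm bt}$.

**Polytopes.** If $K$ has $N$ vertices inside a ball of radius $R$, then $w\le R\sqrt{2\log N}$. A digit costs $O(1+LR\sqrt{\log N}/\sigma)$ iterations, however small the pyramidal width is.

**Trace norm ball.** For radius $R$ in $\mathbb R^{m\times n}$, we have $w\le R(\sqrt m+\sqrt n)$. A digit costs $O(1+LR\sqrt{m+n}/\sigma)$ leading singular vector computations. No assumption on rank, eigengap or growth is needed.

**Noisy least squares.** Consider $\min_{x\in K}\frac12\|Ax-Y\|^2$ with $Y=Y_0+\sigma\zeta$. Run the method on the set $AK$, whose oracle is that of $K$ applied to $A^\top u$. Then $L=1$, and the observation noise is the perturbation. Suppose $K$ is an $\ell_1$ ball of radius $R$ and $A$ has $q$ columns of norm at most one. Then a digit costs
$$O\big(1+R\sqrt{\log(2q)}/\sigma\big)$$
iterations. This holds for every such design, with no incoherence or restricted eigenvalue condition.

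## 5 Conclusion and Future Work

With noise in the objective, linear convergence through a linear oracle holds on every compact convex set, at a price set by the Gaussian width.

Three questions remain. We have not shown that the full product of $Lw/\sigma$ and $\log(1/\varepsilon)$ is necessary. Theorem 6 does not cover Pairwise FW with an exact oracle. Finally, we have not tested the method numerically, and a cheaper substitute for the tempered projection would be valuable.

# Supplementary material

**Outline.** Appendix A collects properties of the tempered projection, and Appendix B proves the key inequalities. Appendix C proves Theorem 1, and Appendix D proves Theorems 2 and 3. Appendix E treats inexact integration. Appendix F proves the lower bounds.

## Appendix A. Basic definitions and properties

We use three classical facts.

- **(F1)** Marginals of log-concave functions are log-concave (Prékopa's theorem).
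- **(F2)** A real log-concave variable $Y$ with variance $v>0$ has $\mathbb P(Y\ge\mathbb EY)\ge1/e$ and density at most $v^{-1/2}$ (Lovász and Vempala, 2007, §5). Hence $\mathbb P(Y\ge t)\ge1/e-\eta$ whenever $|t-\mathbb EY|\le\eta\sqrt v$.
- **(F3)** A finite convex function on $\mathbb R^d$ has a second-order Taylor expansion at almost every point (Alexandrov's theorem).

Fix $S$, $b$ and $y$. Let $\xi\sim\mu$, and put
$$z=\Pi_S(y),\qquad u=\mathbb E\,\xi,\qquad n=\mathbb E\big[V(\xi)-b\langle z,\xi\rangle\big].$$
The integrand of $n$ is nonnegative because $z\in\operatorname{conv}S$.

**Lemma 1.** *The function $\Lambda_S$ is convex and $1$-smooth, with $\nabla\Lambda_S(y)=bz=y-u$. Moreover $\operatorname{Cov}\xi\preceq I$, the point $z$ lies in the relative interior of $\operatorname{conv}S$, and $n=d-\mathbb E\|\xi-u\|^2$.*

*Proof.* Differentiating the definition gives $\nabla\Lambda_S(y)=\mathbb E\nabla V(\xi)=bz$. Up to a constant,
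$$\Lambda_S(y)=-\log\int e^{-V(\xi)-\frac12\|\xi-y\|^2}d\xi.$$
This form gives $\nabla\Lambda_S=y-u$ and $\nabla^2\Lambda_S=I-\operatorname{Cov}\xi$. It also gives convexity, by (F1), and so $\operatorname{Cov}\xi\preceq I$.

Each vertex of $\operatorname{conv}S$ is the unique maximizer on a nonempty open set of $\xi$. It thus has positive weight in $z$, and $z$ is relatively interior.

By homogeneity $V(\xi)=\langle\nabla V(\xi),\xi\rangle$ almost everywhere, so $n=\mathbb E\langle\nabla V(\xi),\xi-u\rangle$. Integration by parts gives $\mathbb E\langle\nabla V(\xi)+\xi-y,\xi-u\rangle=d$. The formula for $n$ follows. ∎

**Lemma 2.** *There is a coupling of $\xi\sim\mu$ and $\zeta\sim\mathcal N(0,I)$ such that $X=(y+\zeta-\xi)/b$ lies in $\operatorname{conv}S$ almost surely. It satisfies $\mathbb EX=z$ and*
$$n=2b\,\mathbb E\langle\zeta,X\rangle-b^2\,\mathbb E\|X-z\|^2.\tag{2}$$

*Proof.* First replace $V$ by $V_j(\xi)=j^{-1}\log\sum_{s\in S}e^{jb\langle s,\xi\rangle}$, and let $\mu_j$ be the corresponding measure. The gradient of $V_j$ is Lipschitz and lies in $b\operatorname{conv}S$. Drive two diffusions by the same Brownian motion $W$:
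$$d\xi_t=-(\xi_t-y+\nabla V_j(\xi_t))\,dt+\sqrt2\,dW_t,\qquad d\zeta_t=-\zeta_t\,dt+\sqrt2\,dW_t.$$
Start them from their stationary laws $\mu_j$ and $\mathcal N(0,I)$. The process $D_t=y+\zeta_t-\xi_t$ solves $\dot D_t=-D_t+\nabla V_j(\xi_t)$. Hence
$$D_t\in e^{-t}D_0+(1-e^{-t})\,b\operatorname{conv}S.$$
The laws of $(\xi_t,\zeta_t)$ have fixed marginals, so they have a weak limit point as $t\to\infty$. Under this limit, $y+\zeta-\xi\in b\operatorname{conv}S$.

Since $V_j\to V$ uniformly, $\mu_j\to\mu$. A second weak limit gives the coupling.

Now $\mathbb EX=(y-u)/b=z$ and $\xi-u=\zeta-b(X-z)$. Expanding $\mathbb E\|\xi-u\|^2$ in Lemma 1 gives (2). ∎

**Definition.** For $x\in\operatorname{conv}S$, let $\Gamma(\xi)=\max_{s\in S}\langle s-x,\xi\rangle\ge0$ and
$$\rho_S(x,b)=\inf_{m\in\mathbb R^d}\Big\{-\log\mathbb E\,e^{-b\,\Gamma(m+\zeta)}\Big\}.$$

**Lemma 3.** *Let $x\in\operatorname{conv}S$ and $q(x)=\frac{b^2}2\|x\|^2-b\langle y,x\rangle$.*

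*(a) The function $\rho_S(x,\cdot)$ is nonnegative, nondecreasing and concave, and tends to $0$ as $b\to0$.*

*(b) $\rho_S(x,b)\le\Lambda_S(y)+q(x)-\frac{b^2}2\|z-x\|^2$, with equality if $x=z$.*

*(c) If $x$ is in the relative interior of $\operatorname{conv}S$, then for every $b$ some $y$ has $\Pi_S(y)=x$. Wherever the derivative exists, $\partial_b\rho_S(x,b)=n/b$ for this $y$.*

*Proof.* (a) For fixed $m$, the expression in braces is nonnegative, nondecreasing and concave in $b$. The infimum inherits these properties. Jensen's inequality gives $\rho_S(x,b)\le b\,\mathbb E\Gamma(\zeta)$.

(b) Completing the square with $y'=m+bx$ gives
$$-\log\mathbb E\,e^{-b\Gamma(m+\zeta)}=\Lambda_S(y')-b\langle y',x\rangle+\tfrac{b^2}2\|x\|^2.\tag{3}$$
The right side is convex and $1$-smooth in $y'$, with gradient $b(z-x)$ at $y'=y$. A unit gradient step from $y$ gives the inequality. If $x=z$, then $y$ is a minimizer.

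(c) The function $\Gamma$ depends only on the component of $\xi$ in $\operatorname{span}(S-x)$. It is at least a positive multiple of the norm of that component. So the infimum is attained at some $m$, and (3) shows that $y=m+bx$ has $\Pi_S(y)=x$.

For this $m$, the function $b'\mapsto-\log\mathbb E\,e^{-b'\Gamma(m+\zeta)}$ lies above $\rho_S(x,\cdot)$ and touches it at $b$. The law of $m+\zeta$ reweighted by $e^{-b\Gamma}$ is $\mu$. So its derivative at $b$ is $\mathbb E_\mu\Gamma=n/b$. ∎

## Appendix B. Preliminaries: key inequalities

Throughout, $b=\sqrt{M/T}$ and $M\le\bar L$. The potential is
$$\Psi(x,S)=\frac{h(x)}T-\rho_S(x,b).$$

The first lemma links the tempered projection to the local width.

**Lemma 4.** *For any $S$, $b$, $y$ and any $r\ge L/b$, let $H=b\,(h(z)+\omega(r))/r$. Then*
$$n\le2H\qquad\text{and}\qquad b\|z-x^\star\|\le\sqrt{2\pi}\,H.$$

*Proof.* Take $X$ from Lemma 2. Since $\mathbb EX=z$, smoothness gives $\mathbb E\,h(X)\le h(z)+\frac L2\mathbb E\|X-z\|^2$. Use $X$ as a candidate in the definition of $\omega$, and apply (2):
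$$\omega(r)\ge r\,\mathbb E\langle\zeta,X\rangle-\mathbb E\,h(X)\ge\frac{rn}{2b}+\frac{rb-L}2\,\mathbb E\|X-z\|^2-h(z).$$
The middle term is nonnegative, which proves the first claim.

Using the two candidates $z$ and $x^\star$ instead gives
$$\omega(r)\ge r\,\mathbb E\max\{\langle\zeta,z\rangle,\langle\zeta,x^\star\rangle\}-h(z)=\frac{r\|z-x^\star\|}{\sqrt{2\pi}}-h(z).\qquad∎$$

**Lemma 5 (The potential is bounded below).** *If $x$ is in the relative interior of $\operatorname{conv}S$, then $\Psi(x,S)\ge-2\,\mathcal I(T)$.*

*Proof.* Apply Lemma 3(c) and Lemma 4 at scale $b'$, with $r=\bar L/b'$. For almost every $b'$,
$$\partial_{b'}\rho_S(x,b')\le\frac{2b'}{\bar L}\big(h(x)+\omega(\bar L/b')\big).$$
By Lemma 3(a) we may integrate this from $0$ to $b$:
$$\rho_S(x,b)\le\frac{b^2}{\bar L}h(x)+2\bar L\int_{\bar L/b}^\infty\frac{\omega(r)}{r^3}\,dr.$$
Finally, $M\le\bar L$ gives $b^2/\bar L\le1/T$ and $\bar L/b\ge\sqrt{\bar LT}$. ∎

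In the next two lemmas the gradient is taken at a point $\hat x\in K$, so that $y=b(\hat x-\nabla f(\hat x)/M)$. In Algorithm 1, $\hat x=x$. The extra generality is used in Appendix E.

**Lemma 6 (Descent).** *Let $x\in\operatorname{conv}S$, $S'\supseteq S$ and $x'=\Pi_{S'}(y)$. If $f(x')\le Q(x';\hat x)$, then*
$$\Psi(x',S')\le\Psi(x,S)-\big(\Lambda_{S'}(y)-\Lambda_S(y)\big)-\tfrac{b^2}2\|z-x\|^2+\tfrac{b^2}2\|\hat x-x\|^2.$$

*Proof.* The function $Q(\cdot\,;\hat x)/T$ equals $q$ up to a constant. By convexity, $f(x)\ge Q(x;\hat x)-\frac M2\|\hat x-x\|^2$. Therefore
$$\frac{h(x')-h(x)}T\le q(x')-q(x)+\tfrac{b^2}2\|\hat x-x\|^2.$$
By Lemma 3(b),
$$\rho_{S'}(x',b)-\rho_S(x,b)\ge\Lambda_{S'}(y)-\Lambda_S(y)+q(x')-q(x)+\tfrac{b^2}2\|z-x\|^2.$$
Subtract the second inequality from the first. ∎

**Lemma 7 (Small progress implies small error).** *Let $\hat u$ satisfy the first condition of Proposition 4, which allows $\hat u=u$. Let $s=\mathrm{LMO}(\hat u,z)$. Suppose that*
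$$f(z)\le Q(z;\hat x),\qquad \Lambda_{S\cup\{s\}}(y)-\Lambda_S(y)<0.12,\qquad b\|z-\hat x\|\le0.49.$$
*Then, with $r=28\bar L/(\delta b)$,*
$$\frac{h(z)}T\le\frac{784\,\bar L}{\delta^2}\cdot\frac{\omega(r)}{r^2}+\frac4\delta.\tag{4}$$

*Proof.* We first show that $b\langle\hat u,s-z\rangle<6n+1$. Suppose not. The definition of $\Lambda$ gives
$$e^{-(\Lambda_{S\cup\{s\}}(y)-\Lambda_S(y))}=\mathbb E_\mu\,e^{-(b\langle s,\xi\rangle-V(\xi))_+}.\tag{5}$$
By (F1) and (F2), the event $\langle s-z,\xi-\hat u\rangle\ge0$ has probability at least $1/e-0.01$. By Markov's inequality, the event $V(\xi)-b\langle z,\xi\rangle\le6n$ has probability at least $5/6$. So both hold with probability at least $0.191$. When they do,
$$b\langle s,\xi\rangle-V(\xi)\ge b\langle s-z,\hat u\rangle-6n\ge1.$$
The right side of (5) is then at most $1-0.191(1-1/e)<1-0.12$. This contradicts the second hypothesis.

Next, the first hypothesis and convexity give
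$$h(z)\le\langle\nabla f(\hat x),z-x^\star\rangle+\tfrac M2\|z-\hat x\|^2.$$
From $u=y-bz$ we get $\nabla f(\hat x)/T=b^2(\hat x-z)-bu$. Also $\|\hat u-u\|\le0.01$, because $\operatorname{Cov}\xi\preceq I$. Hence
$$\frac{h(z)}T\le b\langle\hat u,x^\star-z\rangle+\frac b2\|z-x^\star\|+\frac18.$$
By (1), the first term is at most $(6n+1)/\delta$. Lemma 4 now gives
$$\frac{h(z)}T\le\frac{12H+1}\delta+\frac{\sqrt{2\pi}}2H+\frac18\le\frac{14H+2}\delta.$$
Our choice of $r$ and the bound $b^2\le\bar L/T$ give
$$H\le\frac{\delta\,h(z)}{28\,T}+\frac{28\bar L}\delta\cdot\frac{\omega(r)}{r^2}.$$
Substitute this and move the term $h(z)/(2T)$ to the left side. ∎

## Appendix C. Proof of convergence for convex objectives

*Proof of Theorem 1.* By Lemma 1, $x$ always lies in the relative interior of $\operatorname{conv}S$. So Lemma 5 applies at every iteration. Initially $\rho_S=0$, and (1) with convexity gives $T_0\ge\delta h(x_0)$. Thus the initial potential is at most $1/\delta$.

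**Case 1: backtracking step.** Only $b$ changes, and it increases. By Lemma 3(a), $\Psi$ does not increase.

**Case 2: good step.** Lemma 6 with $S'=S\cup\{s\}$ shows that $\Psi$ decreases by at least $p\ge1/10$.

**Case 3: cooling step.** By Lemma 6 with $S'=S$, moving to $z$ does not increase $\Psi$. Halving $T$ then increases $b$, so it increases $\Psi$ by at most $h(z)/T$. Both parts of $p$ are nonnegative and $p<1/10$. Hence Lemma 7 applies, and (4) bounds this increase.

**Combining the cases.** The $j$-th cooling step takes place at temperature $T_j$. Let $r_j$ be the value of $r$ in (4) at that step. Between consecutive cooling steps, $b$ grows by a factor of at least $\sqrt2$. So the intervals $[r_j,\sqrt2\,r_j)$ are disjoint. For $j\le J$ they lie in $[\sqrt{\bar LT_J},\infty)$. Since $\omega$ is nondecreasing,
$$\bar L\sum_{j\le J}\frac{\omega(r_j)}{r_j^2}\le4\bar L\sum_{j\le J}\int_{r_j}^{\sqrt2r_j}\frac{\omega(r)}{r^3}\,dr\le4\,\mathcal I(T_J),$$
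where the sums run over the cooling steps that have occurred.

Until the $J$-th cooling step, Lemma 5 gives $\Psi\ge-2\mathcal I(T_J)$. The number of good steps in this period is therefore at most
$$10\Big(\frac1\delta+2\,\mathcal I(T_J)+\frac{3136}{\delta^2}\,\mathcal I(T_J)+\frac{4J}\delta\Big).$$
This is finite, so the $J$-th cooling step does occur. Adding $J+n_{\rm bt}$ proves the iteration bound.

For the error bound, insert $\omega(r)\le rw$ and $r_J\ge28\sqrt{\bar LT_J}/\delta$ into (4). ∎

## Appendix D. Proofs of convergence for perturbed objectives

For the objective $f_c$, the local width is
$$\omega(r)=\mathbb E_\zeta\,G(c-r\zeta)-G(c).\tag{6}$$

**Lemma 8.** *If $c\sim\mathcal N(0,\sigma^2I)$, then $\mathbb E_c\,\omega(r)\le w\min\{r,\,r^2/(2\sigma)\}$.*

*Proof.* Let $\varphi(t)=\mathbb E\,G(t\zeta)$. For $t'\ge t$,
$$G(t'\zeta)\le G(t\zeta)+(t'-t)\max_{x\in K}\langle-\zeta,x\rangle.$$
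Hence $\varphi(t')-\varphi(t)\le(t'-t)w$. By (6),
$$\mathbb E_c\,\omega(r)=\varphi\big(\sqrt{\sigma^2+r^2}\big)-\varphi(\sigma)\le w\big(\sqrt{\sigma^2+r^2}-\sigma\big).\qquad∎$$

*Proof of Theorem 2.* Put $k=\bar Lw/\sigma$ and $T_\varepsilon=\delta^2\varepsilon^2/(56^2B)$. Since $\bar Lw^2\le B$ and $\varepsilon\le B$, the error bound of Theorem 1 is at most $\varepsilon$ whenever $T_J\le T_\varepsilon$.

If $T_0\le T_\varepsilon$, then $h(x_0)\le T_0/\delta\le\varepsilon$ already. Otherwise take the first $J$ with $T_J\le T_\varepsilon$. Then $T_J>T_\varepsilon/2$ and $J\le2+\log_2(T_0/T_\varepsilon)$. In both cases,
$$N(\varepsilon)\le\frac C{\delta^2}\,\mathcal I(T_\varepsilon/2)+\frac C\delta\Big(2+\log_2\Big(1+\frac{T_0}{T_\varepsilon}\Big)\Big)+n_{\rm bt}.\tag{7}$$

We have $T_0\le g_0+\max_{s\in K}\langle c,x_0-s\rangle$, so $\mathbb E\,T_0\le g_0+\sigma w\le B$. By Jensen's inequality, the logarithm in (7) has expectation at most $\log_2(1+B/T_\varepsilon)$.

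For a deterministic $T$, integrate Lemma 8 and split the integral at $r=2\sigma$:
$$\mathbb E\,\mathcal I(T)\le\frac k2\Big(1+\log_+\frac{2\sigma}{\sqrt{\bar LT}}\Big)\le\frac k2\Big(1+\frac12\log_+\frac{4B}T+\frac12\log_+\frac1k\Big).$$
The second step uses $\sigma^2/\bar L=\sigma w/k\le B/k$. Finally, $k\log_+(1/k)\le1$ and $B/T_\varepsilon=(56B/(\delta\varepsilon))^2$. Taking expectations in (7) finishes the proof. ∎

*Proof of Theorem 3.* By (F3), we may assume that $G$ has a second-order expansion at $c$. Since $K$ is bounded, $G$ is also Lipschitz. So the remainder
$$G(c+v)-G(c)-\langle\nabla G(c),v\rangle$$
is bounded by a constant times $\|v\|^2$ on all of $\mathbb R^d$. Dominated convergence in (6) gives $\omega(r)/r^2\to\frac12\operatorname{tr}\nabla^2G(c)$ as $r\to0$. Therefore
$$\mathcal I(T)=\Big(\frac{\bar L}4\operatorname{tr}\nabla^2G(c)+o(1)\Big)\log\frac1T\qquad(T\to0).$$
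The bound (7) holds for each fixed $c$, with $B$ defined using, say, $\sigma=1$. Since $\log(1/T_\varepsilon)=2\log(1/\varepsilon)+O(1)$, the claim follows. ∎

## Appendix E. Inexact integration

*Proof of Proposition 4.* Write $\hat x$ for the point held by the algorithm. Write $x$ for the exact point $x^+$ of the previous iteration, with $x=\hat x=x_0$ at the start. We follow $\Psi(x,S)$. Because $M=L$, the sufficient decrease condition always holds.

At the start of an iteration, $e:=b\|\hat x-x\|\le\sqrt2\,\eta$. The factor $\sqrt2$ accounts for a possible cooling step. The exact value of $p$ is now
$$p=\Lambda_{S\cup\{s\}}(y)-\Lambda_S(y)+\tfrac{b^2}2\|z-\hat x\|^2.$$

In a good step, $p\ge0.09$. We have $b^2\|z-x\|^2\ge\frac12b^2\|z-\hat x\|^2-e^2$. Lemma 6 then shows that $\Psi$ decreases by at least $p/2-e^2\ge1/25$.

In a cooling step, $p<0.11$. Hence $b\|z-\hat x\|<0.47$ and Lemma 7 applies. By Lemma 6, $\Psi$ increases by at most $e^2/2+h(z)/T$.

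The count in Appendix C therefore goes through with other constants. After a cooling step at temperature $T$, let $\hat x$ be the new approximate point. The reported point has objective value at most
$$Q(z;\hat x)\le f(z)+\tfrac L2\|z-\hat x\|^2\le f(z)+T.$$
This changes $4T_J$ to $5T_J$ in Theorem 1, which does not affect Appendix D. ∎

## Appendix F. Proofs of the lower bounds

*Proof of Proposition 5.* We have $\mathbb E\|c\|^2=1/(64d)$. By Markov's inequality, $\|c\|\le1/(4\sqrt d)$ with probability at least $3/4$.

Let $\bar x$ be the center of the simplex. If $x$ has at most $d/2$ nonzero entries, then $\|x-\bar x\|^2=\|x\|^2-1/d\ge1/d$. On the event above,
$$h(x)\ge f_c(x)-f_c(\bar x)=\tfrac12\|x-\bar x\|^2+\langle c,x-\bar x\rangle\ge\frac1{4d}>\varepsilon.\qquad∎$$

*Proof of Theorem 6.* The argument adapts the lower bounds of Canon and Cullum (1968) and Wolfe (1970) for classical FW.

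Recall the two methods. They update $x_{t+1}=x_t+\gamma_td_t$, where $s_t$ is the oracle answer and $v_t$ is an active atom chosen independently of $s_t$. The direction $d_t$ is $s_t-x_t$ or $x_t-v_t$ for AdaAFW, and $s_t-v_t$ for AdaPFW. With $g_t=\langle-\nabla f(x_t),d_t\rangle$, the step satisfies $\gamma_t\le g_t/(L_t\|d_t\|^2)$ and $f(x_{t+1})\le Q(x_{t+1};x_t)$ for $M=L_t$.

If $f$ is $\lambda$-strongly convex, the last condition forces $L_t\ge\lambda$. Hence
$$h_t-h_{t+1}\ge\tfrac\lambda2\gamma_t^2\|d_t\|^2.\tag{8}$$

**Step 1: the step-sizes cannot be summable.** Suppose no answer lies in $F$. Then $x^\star$ is not a finite or countable convex combination of $x_0$ and the answers. Indeed, $x^\star\in F$, so every atom with positive weight would lie in $F$. This leaves only $x^\star=x_0$, which has rank one. In particular, no iterate equals $x^\star$.

Iteration $t$ changes the vector of weights by at most $2\gamma_t$ in $\ell_1$ norm. If $\sum_t\gamma_t<\infty$ and $x_t\to x^\star$, the weights converge in $\ell_1$ and give such a combination. So these two conditions cannot both hold.

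**Step 2: fast convergence makes them summable.** Suppose $\sum_t\sqrt{h_t/t}<\infty$. Since $h_t$ is nonincreasing, $x_t\to x^\star$. Suppose also that $\liminf_t\|d_t\|>0$. By (8) and the Cauchy-Schwarz inequality,
$$\sum_{2^j\le t<2^{j+1}}\gamma_t=O\big(\sqrt{2^jh_{2^j}}\big).$$
The right side is summable in $j$ by Cauchy condensation. This contradicts Step 1.

For AdaAFW, the condition on $\|d_t\|$ is automatic, because $x^\star$ has positive distance from the rank-one matrices. This proves the first claim.

**Step 3: choosing the answers.** Let $\delta<1$ and $x_t\ne x^\star$. The FW gap $g=\max_{s\in K}\langle-\nabla f(x_t),s-x_t\rangle$ is positive. Let $\tau_1\ge\tau_2$ be the top singular values of $-\nabla f(x_t)$, with singular vectors $(a_1,b_1)$ and $(a_2,b_2)$. Let $\chi$ be the second singular value of $x_t$. Von Neumann's trace inequality gives $g\ge(\tau_1-\tau_2)\chi$.

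Choose $\theta$ with $\sin^2\theta=(1-\delta)\chi/2$, and consider the atoms
$$a_1b_1^\top\qquad\text{and}\qquad(a_1\cos\theta+a_2\sin\theta)(b_1\cos\theta+b_2\sin\theta)^\top.$$
The first is an exact answer. The second is worse by $(\tau_1-\tau_2)\sin^2\theta\le(1-\delta)g/2$. So both satisfy (1) strictly. They are at distance $\sqrt{(1-\delta)\chi}$ from each other, so one of them is at least half this distance from $v_t$.

The set $F\cap\mathcal A$ is nowhere dense in $\mathcal A$. This is because a nonzero bilinear form is a nonconstant analytic function on the connected product of two spheres. A small perturbation therefore gives an admissible answer $s_t\notin F$ with
$$\|s_t-v_t\|\ge\tfrac13\sqrt{(1-\delta)\chi}.$$
By Step 1, this choice can be repeated at every iteration.

If $x_t\to x^\star$, then $\chi$ tends to the second singular value of $x^\star$, which is positive. So $\liminf_t\|d_t\|>0$ for AdaPFW as well, and Step 2 applies to both methods. ∎
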